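# Yang–Baxter algebras, quantum affine spaces and the multipermutation level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Majid proved that the complex Yang–Baxter algebra of a square-free solution of multipermutation level two is a quantum affine space. For every finite non-degenerate involutive solution and every field, we determine when the algebra is isomorphic to a quantum affine space, and when it is graded Morita equivalent to one. Over $\mathbb C$, the latter happens exactly when the level is at most two. We then treat all levels. In characteristic zero the abstract algebra determines the linearised solution, and it detects whether the solution is multipermutation. If one solution with a given algebra has level $m\ge2$, every other has level at most $2m-2$. This bound is attained for every $m$.

## 1. Introduction

A *solution* is a finite non-empty set $X$ with an involution $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ that satisfies the braid relation and has all $\sigma_x,\tau_y$ bijective. For a field $k$, let $V=kX$ and $n=|X|$, and let $R$ be the linear extension of $r$. The *Yang–Baxter algebra* is
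$$A=A(k,X)=T(V)/(W),\qquad W=\operatorname{im}(1-R).$$
Put
$$\mathcal G=\langle\sigma_x:x\in X\rangle,\qquad D=\langle\sigma_x\sigma_y^{-1}:x,y\in X\rangle .$$
We write $\operatorname{mpl}X\in\{0,1,\dots,\infty\}$ for the multipermutation level (see §2).

A solution is *2-reductive*, or distributive, if $\sigma_{\sigma_x(y)}=\sigma_y$ for all $x,y$. This implies $\operatorname{mpl}X\le2$. The converse holds for square-free solutions, but not in general [JPZ].

A *quantum affine space* is an algebra
$$S_q=k\langle t_1,\dots,t_n\rangle/(t_it_j-q_{ij}t_jt_i),\qquad q_{ii}=q_{ij}q_{ji}=1.$$

### Previous results

- Gateva-Ivanova and Majid [GM, Theorem 4.9] proved that if $X$ is square-free of level two and $k=\mathbb C$, then $R(y_i\otimes y_j)=q_{ij}\,y_j\otimes y_i$ in a suitable basis. Hence $A\cong S_q$. They asked for a converse [GM, Question 5.3]. They attribute to Gómez-Torrecillas the problem of deciding when $A$ has diagonal relations.
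- Zadunaisky [Za] extended the complex diagonalisation to all finite non-degenerate solutions, involutive or not, whose retraction is the flip. In our setting these are the 2-reductive solutions. He also characterised this class by the commutativity of an associated Lie algebra.
- In characteristic zero, Yu and Zhang [YZ] showed that the algebra of a 2-reductive solution is a multigraded Zhang twist of a polynomial ring. He and Yu [HY] reproved $A\cong S_q$ for square-free 2-reductive solutions and studied the action of $\mathcal G$ on $A$.
- Jedlička, Pilitowska and Zamojska-Dzienio [JPZ] showed that every solution of level two is an isotope of a 2-reductive one.
- Bachiller, Cedó and Vendramin [BCV] showed that the structure *group* detects whether $\operatorname{mpl}X<\infty$.

The results on $A$ listed here deduce properties of the algebra from 2-reductivity. We recover information about an arbitrary solution from its abstract algebra, in which the basis $X$ is no longer visible.

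### Results

**Theorem A.** *For any solution and any field, the following are equivalent.*

- (a) *$R(y_i\otimes y_j)=q_{ij}\,y_j\otimes y_i$ for some basis $(y_i)$ of $V$ and some scalars $q_{ij}$.*
- (b) *$A$ is isomorphic, as an ungraded algebra, to a quantum affine space.*
- (c) *$X$ is 2-reductive and $k^\times$ has an element of order $\exp\mathcal G$.*

In view of [GM, Za], no novelty is claimed for the sufficiency of (c), or for (a)⇔(c) over $\mathbb C$. The new implication is (b)⇒(c), which settles Gómez-Torrecillas's problem in every characteristic.

The next theorem removes the square-free hypothesis from [GM] and characterises level two exactly. Let $\operatorname{Gr}A$ be the category of $\mathbb Z$-graded right $A$-modules. Equivalences are $k$-linear.

**Theorem B.** *For any solution and any field, the following are equivalent.*

- (a) *$\operatorname{Gr}A\simeq\operatorname{Gr}S_q$ for some $q$.*
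- (b) *$A$ is isomorphic to a Zhang twist of some $S_q$.*
- (c) *$\operatorname{mpl}X\le2$ and $k^\times$ has an element of order $\exp D$.*

Primes will denote the objects attached to a second solution $X'$.

**Theorem C.** *Let $\operatorname{char}k=0$. If $g,h:V\to V'$ are linear isomorphisms with $(g\otimes h)W=W'$, then $(g\otimes h)R=R'(g\otimes h)$. In particular, $A\cong A'$ as ungraded algebras if and only if $(V,R)\cong(V',R')$ as braided vector spaces.*

To treat higher levels, define subspaces of $\operatorname{End}V$ by $\mathcal B_0=\operatorname{End}V$ and
$$\mathcal B_{j+1}=\operatorname{span}\{(\mathrm{id}\otimes f)\big(R(a\otimes1)R\big):a\in\mathcal B_j,\ f\in(\operatorname{End}V)^*\}.$$
The *depth* $\delta(R)$ is the least $j$ with $\mathcal B_j=k\cdot1$, or $\infty$ if there is none. It is defined without reference to a basis.

**Theorem D.**

1. *Over any field, $\delta(R)=\operatorname{mpl}X$ if $\operatorname{mpl}X\le2$, and otherwise*
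$$\operatorname{mpl}X\le\delta(R)\le2\operatorname{mpl}X-2.$$
2. *Let $\operatorname{char}k=0$, and suppose that $A\cong A'$ or that $\operatorname{Gr}A\simeq\operatorname{Gr}A'$. Then $X$ is multipermutation if and only if $X'$ is. If $\operatorname{mpl}X\le2$, the two levels are equal. If $\operatorname{mpl}X=m\ge2$, then $\operatorname{mpl}X'\le2m-2$.*
3. *For every $m\ge3$ there are solutions $X,X'$ of levels $m$ and $2m-2$ such that $(V,R)\cong(V',R')$, and hence $A\cong A'$, over every field of characteristic different from $2$.*

Thus two is the largest finite level that the algebra always determines. We do not know whether Theorem C, or all of Theorem D(2), holds in positive characteristic.

## 2. Preliminaries

Write $x\cdot y=\sigma_x^{-1}(y)$. Then
$$r(x,x\cdot y)=(y,y\cdot x),\tag{1}$$
$$\sigma_x\sigma_{x\cdot y}=\sigma_y\sigma_{y\cdot x}.\tag{2}$$
For a non-degenerate involution $r$, identity (2) is equivalent to the braid relation [R1].

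If $r(x,y)=(x',y')$, then $x=x'$ if and only if $y=y'$. Indeed, $y=y'$ gives $\tau_y(x)=y=\tau_y(x')$, and the other direction is symmetric. Hence
$$x\cdot y\ne y\cdot x\quad\text{for }x\neq y.\tag{3}$$
The fixed points of $r$ are the pairs $(x,Tx)$, where $Tx=x\cdot x$. The map $T$ is bijective, since $Tx=a$ implies $x=\tau_a^{-1}(a)$. In particular $\dim W=\binom n2$.

By (2), $\sigma_y^{-1}\sigma_x=\sigma_{y\cdot x}\sigma_{x\cdot y}^{-1}\in D$. So $\sigma_z^{-1}(\sigma_x\sigma_y^{-1})\sigma_z\in D$, and $D$ is normal in the finite group $\mathcal G$.

**Retraction.** Let $\sim_0$ be equality, and define
$$x\sim_{j+1}y\iff\sigma_x(z)\sim_j\sigma_y(z)\text{ for all }z\in X.$$
These relations increase with $j$ and are preserved by $\mathcal G$. The quotient $X/{\sim_j}$ is the $j$-th retraction of [ESS]. The level $\operatorname{mpl}X$ is the least $j$ for which $\sim_j$ has one class, and $X$ is *multipermutation* if such a $j$ exists.

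Let $K_j\trianglelefteq\mathcal G$ be the kernel of the action on $X/{\sim_j}$. Then
$$x\sim_{j+1}y\iff\sigma_x\sigma_y^{-1}\in K_j.\tag{4}$$
Thus $\operatorname{mpl}X\le2$ if and only if $D\subseteq K_1$. Also, $X$ is 2-reductive if and only if $\mathcal G=K_1$.

The group $K_1$ is abelian. To see this, recall that $\mathcal G$ carries an abelian group law $+$, generated by the $\sigma_x$, such that $gh=g+\lambda_g(h)$. Here $\lambda_g$ is an additive automorphism with $\lambda_g(\sigma_x)=\sigma_{g(x)}$ [R2, CJO]. For $g\in K_1$ we get $\lambda_g=\mathrm{id}$, so $gh=g+h$.

A *class* will mean a $\sim_1$-class $C$, and $\sigma_C$ is the common value of $\sigma_x$ for $x\in C$. For $v\in kC$, $y\in X$ and $u\in kC'$, identity (1) gives
$$R(v\otimes\sigma_C^{-1}y)=y\otimes\sigma_y^{-1}v,\qquad R(v\otimes\sigma_C^{-1}u)=u\otimes\sigma_{C'}^{-1}v.\tag{5}$$

**Two results on graded algebras.** Let $A,B$ be connected graded algebras, finitely generated in degree one, with $A_1\neq0$.

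- If $A\cong B$ as ungraded algebras, then $A\cong B$ as graded algebras [BZ, Theorem 0.1].
- $\operatorname{Gr}A\simeq\operatorname{Gr}B$ if and only if $A$ is isomorphic to a Zhang twist of $B$ by a twisting system. This holds if and only if there are graded linear isomorphisms $g_m:A\to B$, for $m\in\mathbb Z$, with $g_m(ab)=g_m(a)g_{m+l}(b)$ for all $a\in A_l$ and $b\in A$ [Zh, Proposition 2.8 and Theorem 3.5].

For quadratic algebras $T(V)/(W)$ and $T(V')/(W')$, the last condition says that there are linear isomorphisms $g_m:V\to V'$ with
$$(g_m\otimes g_{m+1})W=W'\qquad(m\in\mathbb Z).\tag{6}$$

## 3. Proofs of Theorems A and B

The necessity statements rest on the following lemma, which holds over any field.

**Lemma 1.** *Let $v,w\in V$ be non-zero, and let $\varphi\in GL(V)$ satisfy $vu=\varphi(u)w$ in $A$ for all $u\in V$. Then $v\in kC$ for a single class $C$, and $\sigma_y^{-1}v\in k^\times w$ for every $y\in X$.*

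*Proof.* Write $u(x)=e_x(u)$ for the coefficient of $x$ in $u$, and put $f_x=e_x\circ\varphi\ne0$. By (1), the functionals
$$a\otimes b\mapsto a(x)b(Tx),\qquad a\otimes b\mapsto a(x)b(x\cdot y)+a(y)b(y\cdot x)$$
are $R$-invariant, so they vanish on $W$. Applying them to $v\otimes u-\varphi(u)\otimes w\in W$ gives the following identities in $V^*$:
$$v(x)e_{Tx}=w(Tx)f_x,\tag{7}$$
$$v(x)e_{x\cdot y}+v(y)e_{y\cdot x}=w(x\cdot y)f_x+w(y\cdot x)f_y.\tag{8}$$

Let $S=\operatorname{supp}v$. By (7), $\operatorname{supp}w=T(S)$. Moreover, for $y\in S$ there is $c_y\ne0$ with $f_y=c_ye_{Ty}$ and $v(y)=c_yw(Ty)$. We claim that for every $y\in X$ there is $c_y\neq0$ such that
$$f_y=c_ye_{x\cdot y}\quad\text{and}\quad v(x)=c_yw(y\cdot x)\qquad\text{for all }x\in S.\tag{9}$$

First let $y\in S$. The case $x=y$ has just been noted, so let $x\in S\setminus\{y\}$. By (3), the left side of (8) involves exactly two basis vectors, $e_{x\cdot y}$ and $e_{y\cdot x}$. The right side lies in the span of $e_{Tx}$ and $e_{Ty}$. Since $x\cdot y\ne x\cdot x$, we get $x\cdot y=Ty$. Comparing coefficients of $e_{Ty}$ gives $v(x)=c_yw(y\cdot x)$. This proves (9) for $y\in S$. It also shows that $x\cdot S=T(S)$ for every $x\in S$.

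Now let $y\notin S$ and $x\in S$. Then $x\cdot y\notin x\cdot S=\operatorname{supp}w$, so (8) becomes
$$v(x)e_{x\cdot y}=w(y\cdot x)f_y.$$
Thus $f_y$ is a non-zero multiple of $e_{x\cdot y}$. Taking $c_y$ to be the only non-zero coordinate of $f_y$ gives (9).

The first equation in (9) shows that $x\cdot y$ does not depend on $x\in S$. So $S$ lies in one class. The second shows that $y\cdot S\subseteq\operatorname{supp}w$, with equality by counting. Therefore
$$\sigma_y^{-1}v=\sum_{x\in S}v(x)\,(y\cdot x)=c_yw.\qquad\square$$

We also use an elementary observation.

**Lemma 2.** *Let $H\le\mathcal G$. The space $V$ has a basis of common eigenvectors of $H$, each lying in some $kC$, if and only if $H\subseteq K_1$ and $k^\times$ has an element of order $\exp H$.*

*Proof.* Suppose such a basis exists. Since $V=\bigoplus_CkC$, each $kC$ is spanned by part of the basis. So each $kC$ is $H$-stable, and $H\subseteq K_1$. The group $H$ acts faithfully and diagonally. Its eigenvalues therefore generate a finite, hence cyclic, subgroup of $k^\times$ of exponent $\exp H$.

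Conversely, $H\subseteq K_1$ is abelian and preserves each $kC$. Its elements satisfy the polynomial $t^{\exp H}-1$, which splits over $k$ with distinct roots. So they are simultaneously diagonalisable on each $kC$. $\square$

### Proof of Theorem A

Either (a), or (b) together with [BZ], gives a basis of $V$ satisfying $y_iy_j=q_{ij}y_jy_i$ in $A$, with all $q_{ij}\ne0$. Apply Lemma 1 with $v=w=y_i$ and $\varphi(y_j)=q_{ij}y_j$. It shows that each $y_i$ lies in some $kC$ and is a common eigenvector of $\mathcal G$. Lemma 2 gives (c).

Assume (c). By Lemma 2, there is a basis of vectors $y_i\in kC_i$ on which $\mathcal G$ acts by characters $\chi_i$. By (5),
$$R(y_i\otimes y_j)=\frac{\chi_j(\sigma_{C_i})}{\chi_i(\sigma_{C_j})}\,y_j\otimes y_i .$$
This is the formula of [GM], and it gives both (a) and (b). $\square$

### Proof of Theorem B

The equivalence of (a) and (b) is Zhang's theorem.

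**(b)⇒(c).** Take maps $g_m$ as in (6), with target the degree-one part of $S_q$. Put $v_i=g_0^{-1}t_i$ and $w_i=g_1^{-1}t_i$. Then $v_iw_j=q_{ij}v_jw_i$ in $A$. Apply Lemma 1 with $v=v_i$, $w=w_i$ and $\varphi(w_j)=q_{ij}v_j$. Each $v_i$ lies in some $kC$, and $\sigma_y^{-1}v_i\in k^\times w_i$ for all $y$. So $v_i$ is an eigenvector of every $\sigma_x\sigma_y^{-1}$. Lemma 2 with $H=D$ gives (c).

**(c)⇒(b).** Call a vector *good* if it lies in some $kC$ and is a common eigenvector of $D$. By Lemma 2 there is a basis $v_1,\dots,v_n$ of good vectors. The group $\mathcal G$ permutes the classes and normalises $D$, so it preserves the set of good vectors. Fix $\sigma=\sigma_{x_0}$, and put $v_i^{(m)}=\sigma^{-m}v_i$ for $m\in\mathbb Z$.

If $u$ is good, then $\sigma_C^{-1}u=\sigma^{-1}(\sigma\sigma_C^{-1})u\in k^\times\sigma^{-1}u$ for every class $C$. Hence (5) gives
$$R\big(v_i^{(m)}\otimes v_j^{(m+1)}\big)=q_{ij}^{(m)}\,v_j^{(m)}\otimes v_i^{(m+1)},\qquad q^{(m)}_{ii}=q^{(m)}_{ij}q^{(m)}_{ji}=1.$$

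It remains to remove the dependence of the scalars on $m$. The braid relation, applied to $v_i^{(m)}\otimes v_j^{(m+1)}\otimes v_l^{(m+2)}$, says that
$$q_{ij}^{(m)}q_{il}^{(m+1)}q_{jl}^{(m)}=q_{jl}^{(m+1)}q_{il}^{(m)}q_{ij}^{(m+1)}.$$
So the ratios $c_{ij}=q^{(m+1)}_{ij}/q^{(m)}_{ij}$ satisfy $c_{il}=c_{ij}c_{jl}$, and hence $c_{ij}=c_{i1}/c_{j1}$. It follows that for every $m\in\mathbb Z$ there are $b_i^{(m)}\in k^\times$ with
$$q_{ij}^{(m)}=q_{ij}^{(0)}\,b_i^{(m)}/b_j^{(m)}.$$

Choose $a_i^{(m)}\in k^\times$ with $a_i^{(m+1)}=b_i^{(m)}a_i^{(m)}$, and put $u_i^{(m)}=a_i^{(m)}v_i^{(m)}$. Then
$$R\big(u_i^{(m)}\otimes u_j^{(m+1)}\big)=q_{ij}^{(0)}\,u_j^{(m)}\otimes u_i^{(m+1)}$$
for all $m$. The maps $g_m:u_i^{(m)}\mapsto t_i$ therefore satisfy (6), with $W'$ the relation space of $S_{q^{(0)}}$. $\square$

## 4. Proof of Theorem C

The relation space $W$ is the $(-1)$-eigenspace of $R$, and we must recover the other eigenspace. We use the convexity argument of Kempf and Ness [KN]. It applies because both partial traces of $R$ are the identity.

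We may assume $n\ge2$. Since $\dim W=\dim W'$, the hypothesis is equivalent to the matrix identity $(1+R')(g\otimes h)(1-R)=0$. The entries of $g$ and $h$ generate a field that embeds in $\mathbb C$, so we may assume $k=\mathbb C$.

Make $X$ and $X'$ orthonormal bases. Then $R$ is a self-adjoint involution, and $P=(1-R)/2$ is the orthogonal projection onto $W$. Define $P'$ in the same way.

By §2, $r$ preserves one coordinate of a pair only if it fixes the pair. The fixed pairs are the $(x,Tx)$, and $T$ is bijective. Hence for all $a,b\in\operatorname{End}V$,
$$\operatorname{Tr}\big(R(a\otimes1)\big)=\operatorname{Tr}a,\qquad\operatorname{Tr}\big(R(1\otimes b)\big)=\operatorname{Tr}b,$$
and so
$$\operatorname{Tr}\big(P(a\otimes1+1\otimes b)\big)=\tfrac{n-1}2(\operatorname{Tr}a+\operatorname{Tr}b).\tag{10}$$
The same identity holds for $P'$.

Take polar decompositions $g=u_1e^a$ and $h=u_2e^b$, with $u_1,u_2$ unitary and $a,b$ self-adjoint. Put $U=u_1\otimes u_2$ and $H=a\otimes1+1\otimes b$, so that $g\otimes h=Ue^H$. For real $t$, let $P_t$ be the orthogonal projection onto $e^{tH}W$. Then $P_0=P$ and $P_1=U^{-1}P'U$. Applying (10) to both $P$ and $P'$ gives
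$$\operatorname{Tr}(P_0H)=\operatorname{Tr}(P_1H).\tag{11}$$

Let $d=\dim W$, and let $\omega$ span the line $\Lambda^dW\subseteq\Lambda^d(V\otimes V)$. Let $\widehat H$ be the self-adjoint operator on this exterior power that $H$ induces by the Leibniz rule. Put
$$F(t)=\log\|e^{t\widehat H}\omega\|^2.$$
The vector $e^{t\widehat H}\omega$ is a multiple of the wedge product of an orthonormal basis of $e^{tH}W$. Differentiating therefore gives $F'(t)=2\operatorname{Tr}(P_tH)$. By (11), $F'(0)=F'(1)$.

Decompose $\omega=\sum_\lambda\omega_\lambda$ along the eigenspaces of $\widehat H$. Then
$$F(t)=\log\sum_\lambda\|\omega_\lambda\|^2e^{2\lambda t}.$$
This function is strictly convex unless only one $\omega_\lambda$ is non-zero. So $\omega$ is an eigenvector of $\widehat H$, and $e^HW=W$.

Since $e^H$ is self-adjoint, it commutes with $P$. Also $P=P_1=U^{-1}P'U$. Thus $Ue^H$ intertwines $P$ with $P'$, and hence $R$ with $R'$.

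Finally, if $A\cong A'$, then [BZ] gives a graded isomorphism, and we apply the above with $g=h$. The converse is immediate from the definition of $A$. $\square$

## 5. Proof of Theorem D(1) and D(2)

Identify functions $X\to k$ with diagonal operators on $V$. Let $\mathcal F_j$ be the space of functions that are constant on $\sim_j$-classes. We write $[\,\cdot\,]$ for the indicator of a condition.

For $a\in\operatorname{End}V$ and $y,z\in X$, define the *slice* $a^{y,z}\in\operatorname{End}V$ by
$$a^{y,z}(x)=(\mathrm{id}\otimes e_z)\,R(a\otimes1)R\,(x\otimes y).$$
The space $\mathcal B_{j+1}$ is spanned by the slices of the elements of $\mathcal B_j$. The slices of a function $F$ are again functions:
$$F^{y,z}:\ x\longmapsto[y=z]\,F(\sigma_x(y)).\tag{12}$$

**Lower bound.** We claim that if $x\not\sim_jx'$, then some function in $\mathcal B_j$ takes different values at $x$ and $x'$. This is clear for $j=0$. If $x\not\sim_{j+1}x'$, choose $y$ with $\sigma_x(y)\not\sim_j\sigma_{x'}(y)$, and choose a function $F\in\mathcal B_j$ separating these two points. Then $F^{y,y}\in\mathcal B_{j+1}$ separates $x$ and $x'$. This proves the claim, and so $\operatorname{mpl}X\le\delta(R)$.

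**Upper bound.** Let $m=\operatorname{mpl}X$ be finite. The case $m=0$ is trivial, so let $m\ge1$.

Let $E_{pq}$ be the matrix unit sending $q\in X$ to $p\in X$, and put $d=\sigma_p\sigma_q^{-1}$. Then $q\cdot x=p\cdot d(x)$. Using (1) twice, we get
$$E_{pq}^{\,y,z}(x)=[\sigma_x(y)=q]\;[\sigma_{d(x)}^{-1}(p)=z]\;d(x).\tag{13}$$
Both indicators depend only on the class of $x$, because $d$ permutes the classes. So this slice lies in $d\mathcal F_1$.

Let $\mathcal M_j$ be the span of the $E_{pq}$ with $p\sim_jq$. Let $K_j\mathcal F_1$ be the span of the operators $gF$ with $g\in K_j$ and $F\in\mathcal F_1$. By (4) and (13), for $j\ge1$ all slices of elements of $\mathcal M_j$ lie in
$$K_{j-1}\mathcal F_1\subseteq\mathcal M_{j-1}.$$
We have $\mathcal B_0=\mathcal M_m$. If $m=1$, it follows that $\mathcal B_1\subseteq\mathcal F_1=k\cdot1$, as required. If $m\ge2$, iterating gives
$$\mathcal B_{m-1}\subseteq K_1\mathcal F_1.$$

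Now let $g\in K_1$ and $F\in\mathcal F_1$. Then $gF=\sum_qF(q)E_{g(q),q}$ and $\sigma_{g(q)}=\sigma_q$. By (13), the slice $(gF)^{y,z}$ is the function
$$x\longmapsto F(\sigma_x(y))\,[\sigma_x^{-1}g\sigma_x(y)=z].$$
This function lies in $\mathcal F_2$. Indeed, if $x\sim_2x'$, then $\sigma_{x'}=h\sigma_x$ with $h\in K_1$. We have $F\circ h=F$, and $h$ commutes with $g$ because $K_1$ is abelian. Hence $\mathcal B_m\subseteq\mathcal F_2$.

Finally, by (12), slices of elements of $\mathcal F_j$ lie in $\mathcal F_{j+1}$. After $m-2$ further steps,
$$\mathcal B_{2m-2}\subseteq\mathcal F_m=k\cdot1.$$
This proves D(1).

**Invariance.** Under either hypothesis of D(2), §2 provides isomorphisms $g,h$ with $(g\otimes h)W=W'$. By Theorem C,
$$R'(gag^{-1}\otimes1)R'=(g\otimes h)\,R(a\otimes1)R\,(g\otimes h)^{-1}$$
for all $a\in\operatorname{End}V$. By induction, $\mathcal B_j'=g\mathcal B_jg^{-1}$ for all $j$. So $\delta(R)=\delta(R')$, and D(2) follows from D(1). $\square$

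## 6. Sharpness: proof of Theorem D(3)

Fix $m\ge3$. We construct solutions $Z$ and $Z'$ related by a partial Fourier transform. They carry corresponding involutions $\alpha$ and $\alpha'$. The first is trivial modulo $\sim_2$, while the second is non-trivial modulo $\sim_{m-1}$. We then attach a third solution acting through these involutions, in the manner of the unions studied in [ESS, GC].

Every finite nilpotent ring $B$ is a solution [R2], with
$$r(a,b)=(b',a'),\qquad b'=(1+a)b,\quad a'=(1+b')^{-1}a.$$
Since $\sigma_a(c)-\sigma_b(c)=(a-b)c$, induction gives
$$a\sim_jb\iff(a-b)B^j=0,\tag{14}$$
where for $j=0$ the right side means $a=b$.

### The solution $Z$

Let $U$ be the $\mathbb F_2$-space with basis $u_1,\dots,u_m,u'$. Give $u_j$ weight $j$, and give $u'$ weight $m-1$. Let $Q$ be the ring of endomorphisms of $U$ that send each basis vector into the span of the basis vectors of smaller weight. Then $Q^m=0$. Let $s\in GL(U)$ exchange $u_{m-1}$ and $u'$ and fix the other basis vectors. It normalises $Q$.

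Let $Z=U^*\times Q$, with componentwise addition and the associative product
$$(\xi,q)(\eta,p)=(\xi p,qp).$$
Then $Z^{m+1}=0$, and $\alpha(\xi,q)=(\xi s,sqs)$ is an involutive ring automorphism.

The span of $u_1,\dots,u_{m-2}$ contains $Q^2U$, is $Q$-stable, and is fixed pointwise by $s$. So $(s-1)Q^2=0=(sqs-q)Q^2$ for all $q\in Q$. By (14),
$$\alpha(z)\sim_2z\qquad(z\in Z).\tag{15}$$

Explicitly, $r\big((\xi,q),(\eta,p)\big)=\big((\eta',p'),(\xi',q')\big)$, where
$$p'=(1+q)p,\qquad q'=(1+p')^{-1}q,\qquad\eta'=\eta+\xi p,\qquad\xi'=\xi-\eta'q'.$$

### The solution $Z'$

On $Z'=U\times Q$, with the same $p'$ and $q'$, define
$$r'\big((v,q),(w,p)\big)=\big((w',p'),(v',q')\big),\qquad v'=v-pw,\quad w'=w+q'v'.$$
Put $\alpha'(v,q)=(sv,sqs)$.

For fixed $q$ and $p$, the map $(v,w)\mapsto(w',v')$ is bijective, and
$$\eta'(w')+\xi'(v')=\eta'(w)+\xi(v')=\eta(w)+\xi(v).$$
If $\operatorname{char}k\ne2$, the Fourier transform
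$$\Phi:kZ\to kZ',\qquad(\xi,q)\mapsto\sum_{v\in U}(-1)^{\xi(v)}(v,q)$$
is invertible. The preceding identity shows that $\Phi\otimes\Phi$ intertwines the linearisations of $r$ and $r'$. Also $\Phi\alpha=\alpha'\Phi$. Consequently $r'$ is involutive, satisfies the braid relation, and has $\alpha'$ as an automorphism.

The map $r'$ is also non-degenerate. The maps $p\mapsto p'$ (for fixed $q$) and $q\mapsto q'$ (for fixed $p$) are bijective, because the ring $Q$ is a solution. The maps $w\mapsto(1-q'p)w+q'v$ and $v\mapsto v-pw$ are bijective, the first because $q'p$ is nilpotent. So $Z'$ is a solution.

By a *step at $c$* we mean the map $x\mapsto\sigma_x(c)$. A step takes $\sim_{j+1}$-equivalent elements to $\sim_j$-equivalent elements.

**Lemma 3.** *There are $z_0\in Z'$ and a sequence of $m-1$ steps in $Z'$ that sends $z_0$ and $\alpha'(z_0)$ to different elements.*

*Proof.* For $0\le j\le m-2$, let $p_j\in Q$ send $u_{m-j}$ to $u_{m-j-1}$ and kill the other basis vectors. Put $z_0=(u_m,p_0)$ and $\nu(v,q)=qv$. Then $\nu(z_0)=u_{m-1}$ and $\nu(\alpha'z_0)=u'$.

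If $qp=p^2=0$, then $p'=p$ and $q'=(1-p)q$. Hence
$$\sigma_{(v,q)}(0,p)=\big((1-p)qv,\,p\big),\qquad\nu\big(\sigma_{(v,q)}(0,p)\big)=p\,\nu(v,q).$$
Take successive steps at $(0,p_1),\dots,(0,p_{m-2})$. The formula applies each time, because $p_j^2=0$, $p_{j-1}p_j=0$ and $sp_0s\,p_1=0$. The resulting two elements have $\nu$-values $u_1$ and $0$. A last step at $(0,0)$ sends them to $(u_1,0)$ and $(0,0)$. $\square$

### The solutions $X$ and $X'$

Let $Y$ be the maximal ideal of $\mathbb F_2[t_1,\dots,t_{m-2}]/(t_1^2,\dots,t_{m-2}^2)$, and let $\omega=t_1\cdots t_{m-2}$. Then $Y^{m-1}=0$, and $1+Y$ is an elementary abelian 2-group. Choose a homomorphism $1+Y\to\mathbb Z/2$ that is non-trivial on $1+\omega$, and write $\varepsilon(y)$ for its value at $1+y$. Since $\omega Y=0$,
$$\varepsilon(y+\omega)=\varepsilon(y)+1.\tag{16}$$

Let $X=Y\sqcup Z$. Keep the ring solutions on $Y$ and on $Z$, and for $y\in Y$ and $z\in Z$ set
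$$r(y,z)=(\alpha^{\varepsilon(y)}z,\,y),\qquad r(z,y)=(y,\,\alpha^{\varepsilon(y)}z).$$
This is a non-degenerate involution. We check (2).

- For two elements of $Z$, it holds on $Z$, and both sides are the identity on $Y$.
- For $a,b\in Y$, it holds on $Y$. It holds on $Z$ because $(1+a)(1+a\cdot b)=1+a+b$ is symmetric in $a$ and $b$. Here $a\cdot b=(1+a)^{-1}b$, as in §2.
- For $y\in Y$ and $z\in Z$, both sides equal $\sigma_y$ on $Y$. On $Z$ it reads $\beta\sigma_{\beta z}=\sigma_z\beta$ with $\beta=\alpha^{\varepsilon(y)}$. This holds because $\beta$ is an automorphism with $\beta^2=1$.

So $X$ is a solution. Define the solution $X'=Y\sqcup Z'$ in the same way, using $\alpha'$. Since $\Phi\alpha=\alpha'\Phi$, the map $\mathrm{id}_{kY}\oplus\Phi$ is an isomorphism $(V,R)\cong(V',R')$.

**The level of $X$ is at most $m$.** Elements of $Z$ act trivially on $Y$. So, by induction on $j$, elements that are $\sim_j$-equivalent in $Z$ are $\sim_j$-equivalent in $X$. A second induction, using (15), shows that elements that are $\sim_j$-equivalent in $Y$ are $\sim_{j+2}$-equivalent in $X$.

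It follows that $\sigma_x(c)\sim_{m-1}c$ in $X$ for all $x,c\in X$:

- For $x,c\in Z$, use (14) and $Z^{m+1}=0$.
- For $x,c\in Y$, (14) and $Y^{m-1}=0$ give $\sigma_x(c)\sim_{m-3}c$ in $Y$.
- For $x\in Y$ and $c\in Z$, use (15) and $m-1\ge2$.
- For $x\in Z$ and $c\in Y$, we have $\sigma_x(c)=c$.

Therefore $\sim_m$ has only one class.

**The level of $X'$ is at least $2m-2$.** Start from the two elements $0,t_1\in Y$, and take the $m-3$ steps at $t_2,\dots,t_{m-2}$. The resulting elements differ by $\omega$. By (16), a step at $z_0$ sends them to $z_0$ and $\alpha'(z_0)$, in some order. By Lemma 3, they remain distinct after a suitable $m-1$ further steps. This makes $2m-3$ steps in all, so $0\not\sim_{2m-3}t_1$ in $X'$.

Combining these two estimates with D(1) gives
$$2m-2\le\operatorname{mpl}X'\le\delta(R')=\delta(R)\le\max\{2,\,2\operatorname{mpl}X-2\}\le2m-2.$$
Equality holds throughout, so $\operatorname{mpl}X=m$ and $\operatorname{mpl}X'=2m-2$. $\square$

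These examples also attain both bounds in D(1): the upper bound for $X$ and the lower bound for $X'$.
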